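\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\tN}{\widetilde N_*}
\newcommand{\bx}{{\bf x}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Two-weight square root estimates]{Two-weight square root estimates and boundary value problems for degenerate elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

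\begin{document}

\begin{abstract}
We study the Kato square root estimate for $-\mu^{-1}\divv A\nabla$, where the complex coefficients $A$ degenerate like an $A_2$ weight and $\mu$ is a second measure, possibly singular and non-doubling. We prove the estimate under a balance condition and a combinatorial condition on $\mu$. For uniformly elliptic coefficients and measures depending on one variable, the resulting criterion is necessary and sufficient in every dimension $d\ge2$. Doubling of $\mu$ suffices in the plane, but not in higher dimensions. The obstruction is a boundary value problem: for every $t$-independent degenerate elliptic system, solvability of the $L^2$ regularity problem is equivalent to a square root estimate for exponential densities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kato square root estimate for uniformly elliptic operators on $\R^d$ was proved in \cite{AHLMT}. Cruz-Uribe and Rios \cite{CR} extended it to $-w^{-1}\divv A\nabla$, with $A$ degenerating like an $A_2$ weight $w$. Auscher, Ros\'en and Rule \cite{ARR} derived it for systems from a quadratic estimate for first order operators $DB$, on which they built an $L^2$ theory of boundary value problems. In these works a single weight measures both the gradient and the function. Brocchi and Ros\'en \cite{BR1} asked under which conditions the two roles can be separated. They reduce this question to a one-weight estimate on an auxiliary Riemannian manifold. When $d\ge2$, this requires geometric hypotheses on the manifold, see also \cite{BR2}. As far as we know, no necessary condition has been given.

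Here we treat this question for scalar degeneracy. Let $w\in A_2(\R^d)$, and let $A$ be a measurable complex matrix acting on gradients of $\C^m$-valued functions. We assume that
\begin{equation}\label{eq:ell}
 |A(x)|\le Cw(x),\qquad \re a(u,u)\ge\kappa\|\nabla u\|_w^2,\qquad a(u,v):=\int_{\R^d}A\nabla u\cdot\overline{\nabla v}\,dx,
\end{equation}
for some $\kappa>0$ and all $u\in C_0^\infty$. We write $\|\cdot\|_w$ and $\|\cdot\|_\mu$ for the norms of $L^2(w)$ and $L^2(\mu)$. Given a measure $\mu$, the form $a$ defines an operator $L=-\mu^{-1}\divv A\nabla$ on $L^2(\mu)$. The problem is to decide whether
\begin{equation}\label{eq:kato}
 \|L^{1/2}u\|_\mu\sim\|\nabla u\|_w .
\end{equation}
The right hand side does not involve $\mu$, and for hermitian $A$ the estimate is true for every $\mu$. One might therefore expect that $\mu$ plays no role. This turns out to be false.

The decisive quantity is a number $\alpha(\mu)\in[0,d]$, which we call the \emph{ramp exponent}. Start from a dyadic cube $Q$, walk through adjacent cubes of the same size inside $2^kQ$, and note the largest mass encountered. Then $\alpha(\mu)$ is the exponential rate, as $k\to\infty$, of the number of orders of magnitude that can be obtained in this way. It is $0$ for doubling measures and for many others, and it is $1$ for the density $e^{-x_1}$. We also use a dyadic form of the balance condition of Chanillo and Wheeden \cite{CW}. That condition is automatic for \emph{layered} measures, those which depend on one variable only. The results are as follows.

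1. The estimate \eqref{eq:kato} holds for all $A$ satisfying \eqref{eq:ell} if $\mu$ is balanced and $\alpha(\mu)=0$ (Theorem \ref{thm:main}). Neither doubling nor absolute continuity of $\mu$ is needed.

2. If $d\ge2$, $w=1$ and $\mu$ is layered, then \eqref{eq:kato} holds for all $A$ if and only if $\alpha(\mu)=0$ (Theorem \ref{thm:layer}).

3. When $w=1$, the estimate holds for every doubling measure in the plane (Corollary \ref{cor:doubling}). It fails for a doubling weight in each dimension $d\ge3$, and for the Gaussian in each dimension $d\ge2$ (Theorem \ref{thm:counter}). The counterexamples are real scalar equations with piecewise constant coefficients.

4. For $t$-independent degenerate systems in $\R^{1+n}_+$, the Rellich inequality and the solvability of the $L^2$ regularity problem are equivalent to the bound $\|L^{1/2}u\|_\mu\lesssim\|\nabla u\|_w$ on $\R^{1+n}$, uniformly for $d\mu=e^{-t/\delta}w(x)\,dtdx$, $\delta>0$ (Theorem \ref{thm:rellich}).

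Kenig \cite{Ke} observed that for block diagonal coefficients the Rellich inequalities amount to the Kato estimate for the tangential block on the boundary. Auscher, McIntosh and Mourgoglou \cite{AMM} used that estimate to treat triangular coefficients. The fourth result is of a different kind: it needs no block structure, and it involves the full matrix in the full space.

Let us describe the mechanism. The estimate \eqref{eq:kato} concerns the solutions of $-\divv A\nabla v+\lambda\mu v=f$ as $\lambda$ grows. Where $\lambda\mu$ is large it acts as a Dirichlet condition, so $v$ solves a Dirichlet problem in a shrinking region. When $\mu=w$, each doubling of $\lambda$ changes the length scale by a fixed factor. In general the boundary of the region may advance by many small steps while the scale of the region stays the same. Each step costs the energy of $v$ in a boundary layer. If the steps are few, a small power of the thickness of the layer pays for all of them, and the remaining orthogonality comes from the one-weight theorem. If the layers fill the space, the total cost is a boundary integral of $|\nabla v|^2$, and a Rellich inequality is needed.

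Several tools are borrowed. The one-weight theorem of \cite{CR,ARR} is used as an input. The critical radius and the associated Hardy inequality follow ideas of Fefferman and Phong \cite{F} and Shen \cite{S}, here without doubling. Agmon's weights \cite{Ag} replace the Euclidean off-diagonal estimates, whose failure is pointed out in \cite{BR1}. The coefficients in the counterexamples are those of Kenig, Koch, Pipher and Toro \cite{KKPT}.

We do not treat matrix weights, complex densities, or general non-block operators $DB$ with two weights. We do not claim that $\alpha(\mu)=0$ is necessary for measures that are not layered.

\section{Preliminaries on weights and measures}

\subsection{Balanced measures}

We identify $w$ with the doubling measure $dw=w\,dx$. Dyadic cubes are half-open, $\ell(Q)$ is the sidelength of $Q$, and $u_Q=\fint_Qu\,dw$. For $p\le2$ close enough to $2$ we have $w\in A_p$, and hence, by \cite{FKS},
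\begin{equation}\label{eq:poinc}
 \fint_Q|u-u_Q|^p\,dw\lesssim\ell(Q)^p\fint_Q|\nabla u|^p\,dw .
\end{equation}
Mollification converges in $H^1_{\rm loc}(w)$.

\begin{defn}
For a Radon measure $\mu\ne0$ on $\R^d$, set $\Psi(Q)=\ell(Q)^2\mu(Q)/w(Q)$. We say that $\mu$ is \emph{balanced} if there are $C_0\ge1$ and $0<\gamma\le1$ such that
\begin{equation}\label{eq:bal}
 \Psi(Q')\le C_0\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^\gamma\Psi(Q)\qquad\text{for all dyadic cubes }Q'\subseteq Q.
\end{equation}
\end{defn}

For example, let $d=1+n$, write points as $\bx=(t,x)$, and let $w=w(x)$. A \emph{layered} measure is one of the form $d\mu=d\nu(t)\,w(x)dx$, where $\nu\neq0$ is any Radon measure on $\R$. Then $\Psi(I\times Q')=|I|\nu(I)$, so \eqref{eq:bal} holds with $C_0=\gamma=1$.

\begin{lem}\label{lem:trace}
Let $\mu$ be balanced and let $Q$ be dyadic with $\mu(Q)>0$. For smooth $u$ and $p\le2$ close to $2$,
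\begin{equation}\label{eq:twopoinc}
 \fint_Q|u-u_Q|^p\,d\mu\lesssim\ell(Q)^p\fint_Q|\nabla u|^p\,dw .
\end{equation}
In particular
\begin{equation}\label{eq:trace}
 \int_Q|u|^2\,d\mu\lesssim\Psi(Q)\int_Q\big(|\nabla u|^2+\ell(Q)^{-2}|u|^2\big)\,dw .
\end{equation}
\end{lem}

\begin{proof}
Let $E_ku=u_{Q'}$ on each dyadic $Q'\subseteq Q$ with $\ell(Q')=2^{-k}\ell(Q)$. On such a cube, $|E_{k+1}u-E_ku|^p\lesssim\ell(Q')^p\fint_{Q'}|\nabla u|^p\,dw$ by \eqref{eq:poinc}. Also $\mu(Q')/w(Q')\lesssim2^{k(2-\gamma)}\mu(Q)/w(Q)$ by \eqref{eq:bal}. Hence
\[
 \fint_Q|E_{k+1}u-E_ku|^p\,d\mu\lesssim2^{-k(p-2+\gamma)}\ell(Q)^p\fint_Q|\nabla u|^p\,dw .
\]
Since $E_ku\to u$ uniformly, summation gives \eqref{eq:twopoinc} when $p>2-\gamma$. The case $p=2$ gives \eqref{eq:trace}.
\end{proof}

Thus each $u\in H^1_{\rm loc}(w)$ has a trace in $L^2_{\rm loc}(\mu)$, still written $u$, and the lemma extends to such $u$. By approximation, the trace agrees with the pointwise values of a continuous function, and it commutes with Lipschitz multipliers and with taking positive parts.

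\subsection{A critical radius and a Hardy inequality}

Let $\mu$ be balanced and $\lambda>0$. Call a dyadic cube \emph{heavy} if $\lambda\Psi(Q)\ge1$, and \emph{light} otherwise. Define
\[
 \rho_\lambda(x)=\inf\{\ell(Q)+\dist(x,Q):Q\text{ is heavy}\},\qquad \|u\|_{(\lambda)}^2=\|\nabla u\|_w^2+\lambda\|u\|_\mu^2 .
\]
By \eqref{eq:bal}, heavy cubes exist and all small cubes near a given point are light. So $0<\rho_\lambda<\infty$. The function $\rho_\lambda$ is $1$-Lipschitz.

\begin{lem}\label{lem:hardy}
For all $u\in H^1_{\rm loc}(w)$ we have $\|u/\rho_\lambda\|_w\lesssim\|u\|_{(\lambda)}$, uniformly in $\lambda$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of dyadic cubes with $\lambda\Psi(Q)\ge1/C_0$. Given $x$, take a heavy $Q'$ with $\ell(Q')+\dist(x,Q')<2\rho_\lambda(x)$, and its ancestor $Q$ with $2\rho_\lambda(x)\le\ell(Q)<4\rho_\lambda(x)$. Then $Q\in\mathcal F$ and $x\in3Q$. Fix $p<2$ as in Lemma \ref{lem:trace}, and let $M_w$ be the maximal operator for $dw$. Estimate $u(x)-u_Q$ by telescoping \eqref{eq:poinc}, and $u_Q-\fint_Qu\,d\mu$ by \eqref{eq:twopoinc}. For almost every $x$ this gives
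\[
 \frac{|u(x)|^2}{\rho_\lambda(x)^2}\lesssim M_w(|\nabla u|^p)(x)^{2/p}+\sum_{Q\in\mathcal F}\frac{1_{3Q}(x)}{\ell(Q)^2}\fint_Q|u|^2\,d\mu .
\]
After integration against $dw$, the first term is $\lesssim\|\nabla u\|_w^2$. The second is
\[
 \lesssim\int|u(y)|^2\sum_{y\in Q\in\mathcal F}\Psi(Q)^{-1}\,d\mu(y).
\]
If $y$ lies in a cube of $\mathcal F$, it lies in a smallest one. By \eqref{eq:bal}, $\Psi$ grows geometrically along the ancestors of that cube. The inner sum is therefore $\lesssim\lambda$.
\end{proof}

It follows that $\mV=\{u\in H^1_{\rm loc}(w):\|u\|_{(1)}<\infty\}$ is a Hilbert space. Since $\rho_1(x)\le\rho_1(0)+|x|$, cutting off and mollifying show that $C_0^\infty$ is dense in $\mV$. In particular \eqref{eq:ell} holds on $\mV$.

\subsection{Review of square roots and quadratic estimates}

In Section \ref{sec:counter} we also meet unbalanced measures, with $w=1$ and a density that is locally bounded above and below. For these, $\mV$ denotes the closure of $C_0^\infty$ for $\|\cdot\|_{(1)}$. The present subsection applies to them too.

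For a bounded antilinear functional $f$ on $\mV$, let $R_\lambda f\in\mV$ be the Lax--Milgram solution $v$ of
\[
 a(v,\varphi)+\lambda(v,\varphi)_\mu=f(\varphi),\qquad\varphi\in\mV .
\]
We write $\mL u=a(u,\cdot)$ and $g\mu=(g,\cdot)_\mu$. We let $\|f\|_*$ be the best constant in $|f(\varphi)|\le C\|\nabla\varphi\|_w$, so that $\|R_\lambda f\|_{(\lambda)}\lesssim\|f\|_*$.

The operator $L$ on $L^2(\mu)$ is defined as follows: $g\in\dom(L)$ and $Lg=h$ if $g$ is the trace of some $u\in\mV$ with $\mL u=h\mu$. This $u$ is unique, and we call it the lift of $g$. By \cite{AtE}, $L$ is maximal accretive. Its adjoint is the operator associated with $A^*$, and $(\lambda+L)^{-1}g$ is the trace of $R_\lambda(g\mu)$. When $\mu$ has a positive density, this is the usual construction.

\begin{defn}
The pair $(A,\mu)$ has the \emph{Kato property} if $\dom(L^{1/2})$ is the space of traces of $\mV$, and
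\[
 \|L^{1/2}g\|_\mu\sim\inf\{\|\nabla u\|_w:u\in\mV,\ u=g\ \ \mu\text{-a.e.}\}.
\]
\end{defn}

For positive densities this is \eqref{eq:kato}. We shall work with the quadratic estimate
\begin{equation}\label{eq:Q}
 \int_0^\infty\|R_\lambda f\|_\mu^2\,d\lambda\lesssim\|f\|_*^2 .
\end{equation}
By the Lax--Milgram lemma, the functionals $\mL u$ with $u\in C_0^\infty$ are dense for $\|\cdot\|_*$, and $\|\mL u\|_*\sim\|\nabla u\|_w$. By Fatou's lemma it is enough to check \eqref{eq:Q} for them. The resolvent identity gives $\|R_sf\|_\mu\le2\|R_\lambda f\|_\mu$ for $\lambda\le s\le2\lambda$. So it is also enough to bound $\sum_{\lambda\in2^\Z}\lambda\|R_\lambda f\|_\mu^2$.

\begin{lem}\label{lem:abstract}
The estimate \eqref{eq:Q} holds if and only if $\|L^{1/2}u\|_\mu\lesssim\|\nabla u\|_w$ for all $u\in\mV$. The Kato property holds if and only if \eqref{eq:Q} holds for both $A$ and $A^*$.
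\end{lem}

\begin{proof}
For a maximal accretive operator, $g\in\dom(L^{1/2})$ exactly when $\int_0^\infty\|L(\lambda+L)^{-1}g\|^2\,d\lambda$ is finite, and this integral is comparable to $\|L^{1/2}g\|^2$; see \cite{Mc,AMN}. For $u\in\mV$ we have $R_\lambda\mL u=u-\lambda R_\lambda(u\mu)$, whose trace is $L(\lambda+L)^{-1}u$. This proves the first statement.

Assume \eqref{eq:Q} for $A$ and $A^*$. If $g\in\dom(L)$ has lift $u$, then
\[
 \kappa\|\nabla u\|_w^2\le|(L^{1/2}g,L^{*1/2}g)_\mu|\lesssim\|L^{1/2}g\|_\mu\|\nabla u\|_w .
\]
As $\dom(L)$ is a core for $L^{1/2}$, the Kato property follows.

Conversely, assume the Kato property, and let $\varphi$ be the lift of an element of $\dom(L^*)$. Then $(L^{1/2}u,L^{*1/2}\varphi)_\mu=a(u,\varphi)$ for $u\in\mV$. The ranges of $L^{1/2}$ and $L^{*1/2}$ have the same closure, so $\|L^{*1/2}\varphi\|_\mu\lesssim\|\nabla\varphi\|_w$. For $u\in\mV$, apply this to the lift of $\lambda(\lambda+L^*)^{-1}u$, whose gradient has norm $\lesssim\|\nabla u\|_w$, and let $\lambda\to\infty$.
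\end{proof}

\section{The main quadratic estimate}

\subsection{The main theorem}

\begin{defn}
Let $Q$ be a dyadic cube and $k\ge1$. A \emph{$(Q,k)$-cluster} is a family of dyadic cubes of sidelength $\ell(Q)$ inside $2^kQ$, which contains $Q$ and whose closures have a connected union. Its \emph{height} is the largest $\mu$-measure of its cubes. Let $N(Q,k)$ be the number of integers $i$ such that some $(Q,k)$-cluster has its height in $[2^i,2^{i+1})$. The \emph{ramp exponent} of $\mu$ is
\[
 \alpha(\mu)=\limsup_{k\to\infty}\frac1k\log_2\sup_QN(Q,k).
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $w\in A_2(\R^d)$, let $A$ satisfy \eqref{eq:ell}, and let $\mu$ be balanced. There is $\varepsilon>0$, depending only on $d$, $m$, $[w]_{A_2}$ and the constants in \eqref{eq:ell} and \eqref{eq:bal}, such that $(A,\mu)$ has the Kato property whenever $\alpha(\mu)<\varepsilon$. In particular, if $\alpha(\mu)=0$, then $(A,\mu)$ has the Kato property for every $A$.
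\end{thm}

The hypotheses are invariant under $A\mapsto A^*$, so we only have to prove \eqref{eq:Q}. Throughout this section $\mu$ is balanced.

\subsection{Weighted resolvent estimates}

Fix $\lambda$ and write $\rho=\rho_\lambda$. The next lemma determines the number $\varepsilon$ in the theorem.

\begin{lem}\label{lem:agmon}
There is $\varepsilon>0$ with the following property. Let $0<W\le1$ be locally Lipschitz with $|\nabla W|\le\varepsilon W/\rho$. Let $z=R_\lambda f$, where
\[
 f(\varphi)=(F,\nabla\varphi)_w+(G,\varphi/\rho)_w+\lambda(H,\varphi)_\mu
\]
with $F,G\in L^2(w)$ and $H\in L^2(\mu)$. Then
\[
 \int W^2\big(|\nabla z|^2+|z/\rho|^2\big)\,dw\lesssim\|WF\|_w^2+\|WG\|_w^2+\lambda\|H\|_\mu^2 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:hardy}, $y=Wz$ and $W^2z$ belong to $\mV$. With $E=y\otimes\nabla\log W$ we have $\|E\|_w\lesssim\varepsilon\|y\|_{(\lambda)}$ and
\[
 f(W^2z)=\int A(\nabla y-E)\cdot\overline{(\nabla y+E)}\,dx+\lambda\|y\|_\mu^2 .
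\]
For small $\varepsilon$ the real part of the right hand side is $\gtrsim\|y\|_{(\lambda)}^2$. On the other hand
\[
 |f(W^2z)|\lesssim\big(\|WF\|_w+\|WG\|_w+\lambda^{1/2}\|H\|_\mu\big)\|y\|_{(\lambda)} .
\]
This bounds $\|y\|_{(\lambda)}$, and hence $W\nabla z=\nabla y-E$ and $Wz/\rho=y/\rho$.
\end{proof}

We now choose $W$. The \emph{Whitney cubes} are the maximal dyadic cubes $P$ with $\diam P\le\frac12\inf_P\rho$. They partition $\R^d$, and $\rho\sim\ell(P)$ on $P$. They are light, and so are their dyadic subcubes. Let $\theta_\lambda$ be the function equal to $\lambda\Psi(P)<1$ on $P$. By \eqref{eq:trace},
\begin{equation}\label{eq:theta}
 \lambda\|z\|_\mu^2\lesssim\int\theta_\lambda\big(|\nabla z|^2+|z/\rho|^2\big)\,dw .
\end{equation}
Let $d_\lambda(x,y)$ be the infimum of $\int_\Gamma\rho^{-1}\,ds$ over rectifiable curves $\Gamma$ from $x$ to $y$, and set
\[
 W_\lambda(x)^2=\sup_y\theta_\lambda(y)e^{-2\varepsilon d_\lambda(x,y)} .
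\]
Then $\theta_\lambda\le W_\lambda^2\le1$. The function $\log W_\lambda$ is $\varepsilon$-Lipschitz for $d_\lambda$, so Lemma \ref{lem:agmon} applies with $W=W_\lambda$.

\subsection{Reduction to a counting estimate}

Let $L_w$ be the operator $L$ for $\mu=w$. The one-weight theorem states that $\dom(L_w^{1/2})=H^1(w)$ and $\|L_w^{1/2}u\|_w\sim\|\nabla u\|_w$. See \cite{CR} for equations and \cite[Section 3.10]{ARR} for systems satisfying \eqref{eq:ell}. For $u\in C_0^\infty$ and $k\in\Z$, put
\begin{gather*}
 u_k=(1+4^kL_w)^{-1}u-(1+4^{k+1}L_w)^{-1}u,\\
 e_k=4^{-k}|u_k|^2+|\nabla u_k|^2+4^k|L_wu_k|^2 .
\end{gather*}
Here $u_k=\psi(4^kL_w)u$ with $\psi(z)=3z(1+z)^{-1}(1+4z)^{-1}$. Being maximal accretive, $L_w$ has a bounded holomorphic functional calculus \cite{Mc}. Apply the square function estimates for $z^{-1/2}\psi$, $\psi$ and $z^{1/2}\psi$ to $L_w^{1/2}u$. This gives
\begin{equation}\label{eq:LP}
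 \sum_k\int e_k\,dw\lesssim\|\nabla u\|_w^2,\qquad\nabla u=\sum_k\nabla u_k\ \text{ in }L^2(w).
\end{equation}
Set $\omega_{k,\lambda}=\min(2^k/\rho_\lambda,\rho_\lambda/2^k)^{\gamma/2}$.

\begin{prop}\label{prop:level}
For every $K\subseteq\Z$ and $\lambda>0$,
\[
 \lambda\Big\|R_\lambda\sum_{k\in K}\mL u_k\Big\|_\mu^2\lesssim\sum_{k\in K}\int\big(\theta_\lambda+W_\lambda^2\,1_{\{\rho_\lambda\le2^k\}}\big)\,\omega_{k,\lambda}\,e_k\,dw .
\]
\end{prop}

\begin{proof}
The series in \eqref{eq:LP} converges unconditionally, so we may assume that $K$ is finite. All sums below run over $K$, and we drop the index $\lambda$ from $\rho,\theta,\omega,W$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
 \chi_k=\chi(2^k/\rho),\qquad h=\sum\chi_ku_k .
\]
Thus $h$ collects the scales below the critical radius.

By the Cauchy--Schwarz inequality, $|h|^2\lesssim\sum\chi_k^2\omega_k^{-1}|u_k|^2$. If $\chi_k$ does not vanish on a Whitney cube $P$, then $\ell(P)\gtrsim2^k$. Cut $P$ into dyadic cubes $Q$ of sidelength $\min(2^k,\ell(P))\sim2^k$. By \eqref{eq:bal}, $\lambda\Psi(Q)\lesssim\omega_k^2\theta$ on $P$. So \eqref{eq:trace} gives
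\begin{equation}\label{eq:high}
 \lambda\|h\|_\mu^2\lesssim\sum\int\theta\,\omega_k\,e_k\,dw .
\end{equation}
In particular $h\in\mV$.

Next, $z=R_\lambda(\sum\mL u_k)-h$ equals $R_\lambda f$, where
\[
 f(\varphi)=\sum a((1-\chi_k)u_k,\varphi)-\lambda(h,\varphi)_\mu .
\]
For $\varphi\in C_0^\infty$, the product rule gives
\begin{multline*}
 a((1-\chi_k)u_k,\varphi)=((1-\chi_k)L_wu_k,\varphi)_w\\
 +\int A\nabla u_k\cdot(\overline\varphi\otimes\nabla\chi_k)\,dx-\int A(u_k\otimes\nabla\chi_k)\cdot\overline{\nabla\varphi}\,dx .
\end{multline*}
The function $1-\chi_k$ vanishes where $\rho\ge2^k$. The gradient $\nabla\chi_k$ is $O(2^{-k})$ and vanishes unless $2^{k-1}\le\rho\le2^k$. So $f$ has the form in Lemma \ref{lem:agmon}, with $H=-h$ and
\[
 |F|^2+|G|^2\lesssim\Big(\sum_{2^k\ge\rho}2^{-k}\rho\,e_k^{1/2}\Big)^2\lesssim\sum_{2^k\ge\rho}\omega_k\,e_k .
\]
Now \eqref{eq:theta}, Lemma \ref{lem:agmon} and \eqref{eq:high} give the required bound for $\lambda\|z\|_\mu^2$. Together with \eqref{eq:high}, this proves the proposition.
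\end{proof}

\subsection{Conclusion of the quadratic estimate}

It remains to sum over those $\lambda$ for which the critical radius at a given point has a given size. There may be arbitrarily many of them.

\begin{lem}\label{lem:count}
For $x\in\R^d$ and $s>0$, let $\Lambda=\{\lambda\in2^\Z:s\le\rho_\lambda(x)<2s\}$. Then $\sum_{\lambda\in\Lambda}\theta_\lambda(x)\lesssim1$. If $\alpha(\mu)<\varepsilon$, then also $\sum_{\lambda\in\Lambda}W_\lambda(x)^2\lesssim1$. Both bounds are uniform in $x$ and $s$.
\end{lem}

\begin{proof}
For $\lambda\in\Lambda$, the Whitney cube containing $x$ is one of boundedly many cubes $P$. For each of them, the numbers $\lambda\Psi(P)<1$ are terms of a geometric sequence. This proves the first bound.

For integers $j\ge1$ put $T_j(\lambda)=\sup\{\theta_\lambda(y):d_\lambda(x,y)<j\}$, so that
\[
 W_\lambda(x)^2\le\sum_{j\ge1}e^{-2\varepsilon(j-1)}T_j(\lambda).
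\]
Fix $j$. Let $\lambda\in\Lambda$, let $\Gamma$ be a curve from $x$ to $y$ with $\int_\Gamma\rho_\lambda^{-1}ds<j$, and let $P$ be the Whitney cube containing $y$. Since $\rho_\lambda$ is $1$-Lipschitz, we have $se^{-j}\le\rho_\lambda\le2se^j$ on $\Gamma$, and $\Gamma$ has length at most $2se^j$.

Choose $r\in2^\Z$ comparable to a small multiple of $se^{-j}$, independently of $\lambda$ and $y$, so that $r<se^{-j}$ and $r\le\ell(P)$. Let $Q_j\ni x$ be the dyadic cube of sidelength $r$. The dyadic cubes of sidelength $r$ that meet $\Gamma$ or lie in $P$ are all light. They form a $(Q_j,k_j)$-cluster, where $2^{k_j}\sim e^{2j}$. Let $M$ be its height, and put $c=s^2/w(B(x,s))$. Since the cubes are light, $\mu(P)\le(\ell(P)/r)^dM$, and $w$ is doubling, we get
\[
 \lambda cM\le e^{Cj},\qquad\theta_\lambda(y)\le\min(1,e^{Cj}\lambda cM).
\]
Let $I_j$ be the set of integers counted by $N(Q_j,k_j)$. It does not depend on $\lambda$. Hence
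\[
 \sum_{\lambda\in\Lambda}T_j(\lambda)\le\sum_{i\in I_j}\ \sum_{\substack{\lambda\in2^\Z\\ \lambda c2^i\le e^{Cj}}}\min(1,e^{Cj}\lambda c2^{i+1})\lesssim j\,N(Q_j,k_j).
\]
If $\alpha(\mu)<\eta<\varepsilon$, then $N(Q_j,k_j)\lesssim e^{2\eta j}$, and $\sum_jje^{2(\eta-\varepsilon)j}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:count} with $s=2^i$ gives, for all $x$ and $k$,
\[
 \sum_{\lambda\in2^\Z}W_\lambda(x)^2\omega_{k,\lambda}(x)\lesssim\sum_{i\in\Z}2^{-|i-k|\gamma/2}\lesssim1 .
\]
Sum Proposition \ref{prop:level} over $\lambda\in2^\Z$, with $K=\Z$. Since $\theta_\lambda\le W_\lambda^2$, the estimate \eqref{eq:LP} yields \eqref{eq:Q}.
\end{proof}

\subsection{Consequences}

If $\mu$ is doubling, the measure of each cube of a $(Q,k)$-cluster is within a factor $2^{Ck}$ of $\mu(Q)$. So $N(Q,k)\lesssim k$ and $\alpha(\mu)=0$. If $d=2$ and $w=1$, then $\Psi=\mu$, and \eqref{eq:bal} is the reverse doubling property, which every doubling measure has.

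\begin{cor}\label{cor:doubling}
The Kato property holds for all $A$ satisfying \eqref{eq:ell} if $\mu$ is balanced and doubling. For uniformly elliptic systems in the plane, it holds for every doubling measure.
\end{cor}

The theorem also covers measures that are far from doubling. Take $w=1$ and $d\mu=d\nu(t)dx$. Suppose that $\nu$ has a constant density on each of the intervals $\pm(2^j,2^{j+1})$, and possibly has atoms at their endpoints and at $0$. Then $N(Q,k)\lesssim k$, whatever the densities and the masses of the atoms are.

\section{Necessity of the hypotheses}

In this section $d=1+n\ge2$ and $w=1$. For $0<\beta<1$, let $A_\beta$ be the real matrix from \cite{KKPT} given in the variables $(t,x_1)$ by
\[
 A_\beta=\begin{bmatrix}1&-c_\beta\operatorname{sgn}x_1\\ c_\beta\operatorname{sgn}x_1&1\end{bmatrix},\qquad c_\beta=\cot(\beta\pi/2),
\]
and by the identity in the other variables. Let $\sigma_0$ be surface measure on $\{x_1=0\}$. For continuous, piecewise smooth $u$ we have $\mL u=-\Delta u-2c_\beta(\partial_tu)\sigma_0$.

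The matrix $A_\beta$ is invariant under dilations and under translations in $t$, and the reflection $t\mapsto-t$ turns it into $A_\beta^*$. Applying such a dilation or translation to $\mu$, or multiplying $\mu$ by a constant, does not change the best constant in \eqref{eq:Q}.

\subsection{Layered measures}

\begin{thm}\label{thm:layer}
Let $d\mu=d\nu(t)dx$, where $\nu\ne0$ is a Radon measure on $\R$. The following are equivalent.
\begin{itemize}
\item[(i)] The Kato property holds for every uniformly elliptic system.
\item[(ii)] The Kato property holds for $A_\beta$ for all $0<\beta<1/2$.
\item[(iii)] $\alpha(\mu)=0$.
\end{itemize}
More precisely, $(A_\beta,\mu)$ does not have the Kato property if $2\beta<\alpha(\mu)$.
\end{thm}

By Theorem \ref{thm:main}, only the last statement remains to be proved. We need two lemmas.

\begin{lem}\label{lem:var}
If $(A,\mu)$ has the Kato property, then for all $0<\lambda_1<\lambda_2<\cdots$,
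\[
 \sum_i\|\nabla(R_{\lambda_i}f-R_{\lambda_{i+1}}f)\|_2^2\lesssim\|f\|_*^2 .
\]
\end{lem}

\begin{proof}
The resolvent identity gives $R_\lambda f-R_{\lambda'}f=\int_\lambda^{\lambda'}R_s((R_sf)\mu)\,ds$. If $R_s^*$ is the resolvent for $A^*$, then $|g(R_s(v\mu))|=|(v,R_s^*g)_\mu|$. Use the Cauchy--Schwarz inequality and \eqref{eq:Q} for $A^*$, and take the supremum over $\|g\|_*\le1$. We obtain
\[
 \|\nabla(R_\lambda f-R_{\lambda'}f)\|_2^2\lesssim\int_\lambda^{\lambda'}\|R_sf\|_\mu^2\,ds .
\]
Now sum and use \eqref{eq:Q} for $A$.
\end{proof}

\begin{lem}\label{lem:barrier}
Let $A=A_\beta$. There are uniformly bounded continuous functions $\psi_s\ge0$ in $H^1(\R^{1+n})$, for $0\le s\le1$, with the following properties.
\begin{itemize}
\item $\psi_s$ vanishes outside $(s,2)\times(-2,2)^n$.
\item $\psi_s\gtrsim(t-s)^\beta$ when $s+|x_1|\le t\le1$ and $x\in[-1,1]^n$.
\item $\mL\psi_s\le f_+$, where $f_+$ is a fixed multiple of the restriction of $d\bx+\sigma_0$ to $[-2,2]^{1+n}$.
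\end{itemize}
\end{lem}

\begin{proof}
Let $h_s=\im(|x_1|+i(t-s))^\beta$ for $t>s$, and $h_s=0$ for $t\le s$. In $\{t>s\}$ this function is positive, and harmonic off $\{x_1=0\}$. On that hyperplane, $\partial_{x_1}h_s$ jumps by $-2\beta(t-s)^{\beta-1}\cos(\beta\pi/2)$, while $\partial_th_s=\beta(t-s)^{\beta-1}\sin(\beta\pi/2)$. Hence $\mL h_s=0$ in $\{t>s\}$. A continuous non-negative $H^1_{\rm loc}$ function which is a solution where it is positive is a subsolution. So $\mL h_s\le0$.

Let $\zeta=\zeta_0(t)\zeta_1(x_1)\cdots\zeta_1(x_n)$ with smooth non-negative factors. We take $\zeta_0$ supported in $(-1,2)$ and equal to $1$ on $[-\frac12,\frac32]$, and $\zeta_1$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put $\psi_s=\zeta h_s$. Then
\[
 \mL\psi_s=\zeta\mL h_s-2\nabla h_s\cdot\nabla\zeta-h_s\Delta\zeta-2c_\beta h_s(\partial_t\zeta)\sigma_0 .
\]
The function $\nabla h_s\cdot\nabla\zeta$ is uniformly bounded, because $\partial_t\zeta=\partial_{x_1}\zeta=0$ within distance $1/2$ of $\{t=s,\,x_1=0\}$. This gives the last property. The first two are clear.
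\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
Let $2\beta<\eta<\alpha(\mu)$, and suppose that $(A_\beta,\mu)$ has the Kato property. Layered measures have $\alpha(\mu)\le1$, so $\beta<1/2$. Take a large $k$ and a cube $Q$ with $N(Q,k)\ge2^{\eta k}$. Put $\tau=2^{-k}$.

\emph{Step 1: a sequence of layers.} Let $I$ be the projection of $Q$ on the $t$-axis. Call a dyadic interval $J\subseteq2^kI$ of length $|I|$ a record if it has the largest $\nu$-measure among the intervals of this length from $I$ to $J$. The height of any $(Q,k)$-cluster is $|I|^n\nu(J)$ for a record $J$. So on one side of $I$ there are $\gtrsim2^{\eta k}$ records whose heights lie in distinct ranges $[2^i,2^{i+1})$. By reflection we may assume that this is the left side.

Number the intervals $0,1,2,\dots$ leftwards from $I$. For some $0\le l<k$, there are $\gtrsim2^{\eta k}/k$ of these records with their number in $[2^l,2^{l+1})$. Translate and dilate so that $I$ has right endpoint $2$ and length $2^{-l}\ge\tau$. These records then lie in $[0,1]$. Keeping one in every $4k+1$, we obtain intervals $J_0,\dots,J_q$, ordered from left to right, with left endpoints $s_i$, such that
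\[
 q\gtrsim2^{\eta k}/k^2,\qquad0<\nu(J_{i+1})\le\tau^4\nu(J_i),\qquad\nu((s_i,2))\le2\tau^{-1}\nu(J_i).
\]
Set $\lambda_i=\tau^2/\nu(J_i)$. Then
\begin{equation}\label{eq:layers}
 \lambda_i\,\nu((s_i,2))\le2\tau,\qquad\lambda_i\,\nu(J_j)\ge\tau^{-2}\quad\text{for }j<i .
\end{equation}

\emph{Step 2: averages.} For $0<r\le1$, let $\langle v\rangle_{j,r}$ be the $\mu$-average of $v$ over $J_j\times(-r,r)\times(-1,1)^{n-1}$. We claim that
\begin{equation}\label{eq:aver}
\begin{gathered}
 |\langle v\rangle_{j,r}|\lesssim(\lambda r\nu(J_j))^{-1/2}\|v\|_{(\lambda)},\\
 |\langle v\rangle_{j,r}-\langle v\rangle_{0,1}|\lesssim\log(2/r)\,\|\nabla v\|_2 .
\end{gathered}
\end{equation}
The first bound is the Cauchy--Schwarz inequality. For the second, averaging in $x_2,\dots,x_n$ reduces matters to the plane. There, the mean of $v$ on a segment and its mean on a square built on that segment differ by $O(\|\nabla v\|_2)$. The same is true for two nested squares of comparable size. So for each $t\in[0,1]$, the mean on $\{t\}\times(-r,r)$ is within $C\log(2/r)\|\nabla v\|_2$ of the mean on $[-2,2]^2$. Averaging in $t$ proves the claim.

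Let $f_-=f_+(1)\langle\cdot\rangle_{0,1}$ and $f=f_+-f_-$. As $f$ annihilates constants, the trace and Poincar\'e inequalities give $\|f\|_*\lesssim1$. Put $v_i=R_{\lambda_i}f$, so that $\|v_i\|_{(\lambda_i)}\lesssim1$. All functions here are real.

\emph{Step 3: comparison.} Let $1\le i\le q-2$ and $z_i=R_{\lambda_i}(f_-+\lambda_i\psi_{s_i}\mu)$. By \eqref{eq:layers} and \eqref{eq:aver}, $\|z_i\|_{(\lambda_i)}\lesssim\tau^{1/2}$. The function $y=\psi_{s_i}-v_i-z_i$ satisfies
\[
 a(y,\varphi)+\lambda_i(y,\varphi)_\mu=a(\psi_{s_i},\varphi)-f_+(\varphi)\le0\qquad\text{for }0\le\varphi\in\mV .
\]
Taking $\varphi=y^+$ shows that $v_i+z_i\ge\psi_{s_i}$.

Consider $g=\langle\cdot\rangle_{i+1,\tau}-\langle\cdot\rangle_{0,1}$. On $J_{i+1}$ we have $t-s_i\ge\tau$. So Lemma \ref{lem:barrier}, \eqref{eq:layers} and the first bound in \eqref{eq:aver} give
\[
 g(v_i+z_i)\ge c\tau^\beta-C\tau,\qquad|g(v_{i+2})|\le C\tau^{1/2}.
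\]
The second bound in \eqref{eq:aver} then gives
\[
 c\tau^\beta-C\tau^{1/2}\le g(v_i+z_i-v_{i+2})\lesssim k\big(\|\nabla(v_i-v_{i+2})\|_2+\tau^{1/2}\big).
\]
Since $\beta<1/2$, it follows that $\|\nabla(v_i-v_{i+2})\|_2\gtrsim\tau^\beta/k$ when $k$ is large. Sum the squares over odd $i$ and apply Lemma \ref{lem:var}. The result is $2^{(\eta-2\beta)k}k^{-4}\lesssim1$, which is false for large $k$.
\end{proof}

\subsection{Exponential, Gaussian and doubling weights}\label{sec:counter}

\begin{thm}\label{thm:counter}
Let $0<\beta<1/2$. The pair $(A_\beta,\mu)$ does not have the Kato property in the following cases.
\begin{itemize}
\item[(i)] $d\ge2$ and $d\mu=e^{-t}d\bx$. In this case $\dom(L^{1/2})\ne\mV$.
\item[(ii)] $d\ge2$ and $d\mu=e^{-|\bx|^2}d\bx$.
\item[(iii)] $d\ge3$ and $\mu$ is a suitable doubling weight, locally bounded above and below.
\end{itemize}
\end{thm}

In case (iii) we have $\alpha(\mu)=0$, so the balance condition cannot be dropped from Theorem \ref{thm:main}. The construction hides an exponential density under a doubling weight whose mass lies on sets of small capacity. That such mass disappears in the limit is familiar from the theory of relaxed Dirichlet problems \cite{DM}.

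\begin{lem}\label{lem:limit}
Let $d\mu_j=(b_j+\sigma_j)d\bx$, where $b_j>0$, $1/b_j$ and $\sigma_j\ge0$ are locally bounded, and $b_j\to e^{-t}$ locally uniformly. Assume that for each ball $B$ there are Lipschitz functions $\chi_j$ with
\[
 \|\chi_j\|_{H^1(B)}\to0,\qquad\int_B(1-\chi_j)^2\sigma_j\,d\bx\to0 .
\]
If \eqref{eq:Q} holds for $(A,\mu_j)$ uniformly in $j$, then it holds for $(A,e^{-t}d\bx)$.
\end{lem}

\begin{proof}
Let $d\mu=e^{-t}d\bx$. Fix $u\in C_0^\infty$ and $\lambda>0$, and let $v_j$ be $R_\lambda\mL u$ for the measure $\mu_j$. Pass to a subsequence along which $\|v_j\|_{\mu_j}$ tends to its lower limit. The norms $\|\nabla v_j\|_2$ and $\|v_j\|_{\mu_j}$ are bounded. So a further subsequence converges weakly in $H^1_{\rm loc}$ to some $v$, with $\nabla v\in L^2$ and $\|v\|_\mu\le\liminf\|v_j\|_{\mu_j}$. As $\mu$ is balanced, $v\in\mV$.

For $\varphi\in C_0^\infty(B)$, test the equation for $v_j$ with $(1-\chi_j)\varphi$, which tends to $\varphi$ in $H^1$. The term containing $\sigma_j$ tends to $0$ by the Cauchy--Schwarz inequality. Hence $v=R_\lambda\mL u$ for the measure $\mu$. Fatou's lemma in $\lambda$ completes the proof.
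\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(i) Unit cubes show that $\alpha(\mu)=1$, so Theorem \ref{thm:layer} applies. If $\dom(L^{1/2})=\mV$, the closed graph theorem gives
\[
 \|L^{1/2}u\|_\mu+\|u\|_\mu\sim\|\nabla u\|_2+\|u\|_\mu .
\]
Replace $u$ by $u(t-T,x)$. This multiplies $\|u\|_\mu$ by $e^{-T/2}$ and leaves the other two norms unchanged. Letting $T\to\infty$ would give the Kato property.

(ii) Let $e_0$ be the unit vector in the $t$-direction. The substitution $\bx\mapsto je_0+\bx/(2j)$ turns the Gaussian into a multiple of $b_j=e^{-t-|\bx|^2/(4j^2)}$. Apply Lemma \ref{lem:limit} with $\sigma_j=0$ to $A_\beta$ and $A_\beta^*$. The Kato property for the Gaussian would then contradict (i).

(iii) Let $M\ge17$ be odd and $0<\vartheta<1$. Cut $[0,1)^d$ into $M^d$ equal cubes. Give the factor $1$ to those touching the boundary, the factor $K=(M-2)^d(1-\vartheta)+\vartheta$ to the central one, and the factor $\vartheta$ to the others. These factors have mean $1$. Choose $M$ large and $\vartheta$ small so that $K/M^d>1-\frac1{4d}$. Repeat the construction inside each cube, and let $\sigma^{(N)}$ be the product of the factors of the first $N$ generations.

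Let $E_N$ be the union of the cubes of generation $N$ that are reached by at most $N/(4d)$ non-central choices. For the probability measure $\sigma^{(N)}d\bx$ the choices are independent, and each is central with probability $K/M^d$. By the law of large numbers, $\int_{[0,1)^d\setminus E_N}\sigma^{(N)}\to0$. The set $E_N$ consists of at most $2^NM^{N/4}\le M^{N/2}$ cubes. The maximum of bump functions for these cubes is a Lipschitz function $0\le\chi\le1$, equal to $1$ on $E_N$, with
\[
 \|\chi\|_{H^1}^2\lesssim M^{N/2}M^{-N(d-2)}\to0 .
\]
For each $z\in\Z^d$ choose $N_z$ so large that both $\|\chi\|_{H^1}$ and $\int(1-\chi)^2\sigma^{(N_z)}$ are at most $e^{-2|z|}$. Define
\[
 \sigma=\sigma^{(N_z)}(\cdot-z)\ \text{ on }z+[0,1)^d,\qquad d\mu=\big(\sigma+\min(1,e^{-t})\big)\,d\bx .
\]

We check that $\mu$ is doubling. Take two touching $M$-adic cubes of the same sidelength less than $1$. If their parents differ, each cube touches the boundary of its parent, so $\sigma$ has the same mean on the cube as on the parent. Going up, we reach either two cubes with a common parent or two unit cubes. So the ratio of the two means is at most $K/\vartheta$. Thus $\sigma$ is doubling at scales $\lesssim1$, and so is $\min(1,e^{-t})$. At larger scales, $\mu(Q)\sim|Q|$.

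Finally, translate $\mu$ by $-je_0$ and multiply it by $e^j$. The new density is $b_j+\sigma_j$, with $b_j=\min(e^j,e^{-t})$ and $\sigma_j=e^j\sigma(\cdot+je_0)$. Given a ball $B$, let $\chi_j$ be the maximum of the translated functions $\chi$ belonging to the unit cubes that meet $B$. These cubes have $|z|\ge j-C$, so the hypotheses of Lemma \ref{lem:limit} hold. As in (ii), the Kato property for $\mu$ would contradict (i).
\end{proof}

\section{The regularity problem}

\subsection{Formulation}

We return to the setting of \cite{ARR}. Let $w\in A_2(\R^n)$, regarded also as an $A_2$ weight on $\R^{1+n}$. Let $A=A(x)$ be $t$-independent with $|A|\lesssim w$. Assume that $w^{-1}A$ is accretive on $\mH^0$, the space of fields in $L^2(\R^n,w;\C^{m(1+n)})$ with curl-free tangential part. Integration in $t$ gives \eqref{eq:ell} on $\R^{1+n}$. We write $\|\cdot\|$ for the norm of $L^2(\R^n,w)$, and keep $\|\cdot\|_w$ and $dw$ for $\R^{1+n}$.

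Let $\mV_s$ be the space of $y\in H^1_{\rm loc}(w)$ with $\nabla y\in L^2(w)$ and $y=0$ for $t<s$. Hardy's inequality in the $t$-variable gives
\begin{equation}\label{eq:hardyt}
 \|y/(t-s)\|_w\le2\|\nabla y\|_w,\qquad y\in\mV_s .
\end{equation}
Let $L_\delta$ be the operator $L$ for the layered measure $d\mu_\delta=e^{-t/\delta}dw$. By \eqref{eq:hardyt}, $\mV_s$ is contained in the corresponding space $\mV$. So for $u\in H^1(w)$ there is a unique $y_s\in\mV_s$ with
\[
 a(y_s,\varphi)=a(u,\varphi),\qquad\varphi\in\mV_s .
\]
The restriction of $u-y_s$ to $\{t>s\}$ depends only on $u(s,\cdot)$. It is the \emph{energy solution} of $\divv A\nabla U=0$ with this Dirichlet datum.

As in \cite{ARR}, $\tN(F)(x)$ is the supremum over $t>0$ of the $L^2(dw)$ averages of $F$ on the Whitney regions $(t/2,2t)\times B(x,t)$. The conormal derivative $\partial_{\nu_A}U$ of an energy solution is defined by Green's formula.

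\begin{thm}\label{thm:rellich}
For $h\in C_0^\infty(\R^n;\C^m)$, let $U$ be the energy solution in $\R^{1+n}_+$ with datum $h$. The following are equivalent.
\begin{itemize}
\item[(a)] $\|L_\delta^{1/2}u\|_{\mu_\delta}\lesssim\|\nabla u\|_w$ for all $u\in C_0^\infty(\R^{1+n};\C^m)$, uniformly in $\delta>0$.
\item[(b)] $\sup_{r>0}\frac1r\int_0^r\|\nabla U(t,\cdot)\|^2\,dt\lesssim\|\nabla_xh\|^2$ for all $h$.
\item[(c)] The Rellich inequality $\|w^{-1}\partial_{\nu_A}U|_{t=0}\|\lesssim\|\nabla_xh\|$ holds for all $h$.
\item[(d)] The regularity problem is solvable: $\|\tN(\nabla U)\|\lesssim\|\nabla_xh\|$ for all $h$.
\end{itemize}
Consequently, $(A,\mu_\delta)$ has the Kato property uniformly in $\delta$ if and only if (d) holds for both $A$ and $A^*$.
\end{thm}

The last statement follows from the others and Lemma \ref{lem:abstract}. The new point is the equivalence with (a). That of (b), (c) and (d) comes from the first order theory.

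\subsection{Reduction to an averaged Rellich estimate}

\begin{proof}[Proof that {\rm(b)}, {\rm(c)} and {\rm(d)} are equivalent]
We use the following facts from \cite[Sections 4.1 and 4.2]{ARR}. The normalized conormal gradient $f=(w^{-1}\partial_{\nu_A}U,\nabla_xU)$ is pointwise comparable to $\nabla U$, and it solves $\partial_tf+DBf=0$ weakly in $\mH^0$. Here $D$ is self-adjoint, and $DB$ is bisectorial with a bounded holomorphic functional calculus. Moreover $\|\tN(e^{-t|DB|}g)\|\lesssim\|g\|$ for $g\in\mH^0$, and $\frac1r\int_r^{2r}\|F_t\|^2dt\lesssim\|\tN(F)\|^2$ for any $F$. The last bound shows that (d) implies (b).

Let $E^\pm$ be the spectral projections of $DB$. Integrating the equation gives, for $0<s<t$,
\[
 E^+f_t=e^{-(t-s)|DB|}E^+f_s,\qquad E^-f_s=e^{-(t-s)|DB|}E^-f_t .
\]
Since $f\in L^2(\R_+;\mH^0)$, the second identity forces $E^-f=0$. Hence $f_t=e^{-(t-s)|DB|}f_s$. The equation also shows that $f_s$ has a limit $f_0$ in $\dom(D)^*$ as $s\to0$. By Green's formula, $f_0=(w^{-1}\partial_{\nu_A}U|_{t=0},\nabla_xh)$.

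If (b) holds, then $\|f_s\|\lesssim\|\nabla_xh\|$ along a sequence $s\to0$, and (c) follows. If (c) holds, then $f_0\in\mH^0$. The adjoint semigroup is continuous for positive times with values in $\dom(D)$, so we may let $s\to0$ to get $f_t=e^{-t|DB|}f_0$. This gives (d).
\end{proof}

\begin{lem}\label{lem:averaged}
Statement {\rm(b)} is equivalent to
\begin{equation}\label{eq:avR}
 \int_\R\int_{\{s<t<s+r\}}|\nabla y_s|^2\,dw\,ds\lesssim r\|\nabla u\|_w^2\qquad\text{for all }r>0,\ u\in H^1(w).
\end{equation}
\end{lem}

\begin{proof}
By Fatou's lemma it is enough to consider $u\in C_0^\infty$. The estimate is trivial with $u$ in place of $y_s$, so we may replace $y_s$ by $u-y_s$. As $A$ is $t$-independent, (b) applies in $\{t>s\}$ with datum $u(s,\cdot)$. Integration in $s$ gives \eqref{eq:avR}.

Conversely, take $u=\zeta(t/T)h(x)$, with $\zeta\in C_0^\infty(\R)$ equal to $1$ on $[0,1]$. For $0\le s\le T$ and $t>s$ we have $u-y_s=U(t-s,x)$. So \eqref{eq:avR} gives
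\[
 T\int_0^r\|\nabla U(t,\cdot)\|^2\,dt\lesssim r\big(T\|\nabla_xh\|^2+T^{-1}\|h\|^2\big).
\]
Divide by $T$ and let $T\to\infty$.
\end{proof}

\subsection{Comparison of resolvents with Dirichlet problems}

Fix $\delta$ and write $\lambda=\delta^{-2}e^{s/\delta}$. Then
\[
 \lambda\,d\mu_\delta=p_s\,dw,\qquad p_s(t)=\delta^{-2}e^{-(t-s)/\delta}.
\]
Put $v_s=R_\lambda\mL u$. Since $d\lambda/\lambda=ds/\delta$, Lemma \ref{lem:abstract} shows that (a) is equivalent to
\begin{equation}\label{eq:Qs}
 \int_\R\int p_s|v_s|^2\,dw\,ds\lesssim\delta\|\nabla u\|_w^2 .
\end{equation}
Let $S=\{s<t<s+\delta\}$ and $S'=\{|t-s|<2\delta\}$. On $S'$ we have $p_s\sim\delta^{-2}$. Let $\chi(t)$ be $0$ for $t\le s$, $1$ for $t\ge s+\delta$, and linear in between. Multiplication by $\chi$ maps $\mV$ into $\mV_s$. By \eqref{eq:hardyt}, $\int p_s|y|^2dw\lesssim\|\nabla y\|_w^2$ for $y\in\mV_s$.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
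Let $u\in C_0^\infty$ and $z=y_s-\chi v_s\in\mV_s$. The equations for $y_s$ and $v_s$ give
\[
 a(z,z)=a(u,(1-\chi)z)+\int p_sv_s\,\chi\overline z\,dw+\big[a(v_s,\chi z)-a(\chi v_s,z)\big].
\]
The bracket is bounded by a multiple of $\delta^{-1}\int_S(|\nabla v_s||z|+|v_s||\nabla z|)\,dw$. Hence
\[
 \|\nabla z\|_w^2\lesssim\int_S\big(|\nabla u|^2+|\nabla v_s|^2\big)\,dw+\int p_s|v_s|^2\,dw .
\]
Test the equation for $v_s$ with $\zeta(t)^2v_s$, where $\zeta$ is a cut-off between $S$ and $S'$. This gives the Caccioppoli inequality
\[
 \int_S|\nabla v_s|^2\,dw\lesssim\int_{S'}\big(|\nabla u|^2+p_s|v_s|^2\big)\,dw .
\]
Since $y_s=z+\chi v_s$, we conclude that
\[
 \int_S|\nabla y_s|^2\,dw\lesssim\int_{S'}|\nabla u|^2\,dw+\int p_s|v_s|^2\,dw .
\]
Integrate in $s$ and use \eqref{eq:Qs}. This is \eqref{eq:avR} with $r=\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)}]
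Let $2^l\le\delta<2^{l+1}$, and split $u\in C_0^\infty$ as
\[
 u=u'+\sum_{k<l}u_k,\qquad u'=(1+4^lL_w)^{-1}u .
\]

We first treat the small scales. Dyadic cubes $Q$ of sidelength $O(\delta)$ within distance $O(\delta)$ of $(t,x)$ have $\Psi(Q)\sim\ell(Q)^2e^{-t/\delta}$. Therefore $\rho_\lambda(t,x)^2\sim e^{t/\delta}/\lambda$ whenever $\rho_\lambda(t,x)\le\delta$. This, the bound $W_\lambda\le1$, and the first part of Lemma \ref{lem:count} give
\[
 \sum_{\lambda\in2^\Z}\big(\theta_\lambda+W_\lambda^2\,1_{\{\rho_\lambda\le2^k\}}\big)\,\omega_{k,\lambda}\lesssim1\qquad\text{for }k<l .
\]
By Proposition \ref{prop:level} and \eqref{eq:LP}, the contribution of $u-u'$ satisfies the bound in \eqref{eq:Qs}. The constants do not depend on $\delta$, because \eqref{eq:bal} holds with $C_0=\gamma=1$.

For the remaining part, the one-weight theorem gives
\[
 \|\nabla u'\|_w+\delta\|L_wu'\|_w\lesssim\|\nabla u\|_w .
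\]
Let $v_s$ and $y_s$ now be the functions associated with $u'$, and put $z=v_s-y_s$. For $\varphi\in C_0^\infty$ we have $a(u'-y_s,\chi\varphi)=0$, and so
\[
 a(z,\varphi)+\int p_sz\overline\varphi\,dw=(L_wu',(1-\chi)\varphi)_w-a(y_s,(1-\chi)\varphi)-\int p_sy_s\overline\varphi\,dw .
\]
The energy estimate for $z$ then yields
\[
 \int p_s|v_s|^2\,dw\lesssim\int_{\{t<s+\delta\}}\frac{|L_wu'|^2}{p_s}\,dw+\int_S|\nabla y_s|^2\,dw+\int p_s|y_s|^2\,dw .
\]
We integrate in $s$. The first term gives $e\delta^3\|L_wu'\|_w^2\lesssim\delta\|\nabla u\|_w^2$. The second gives the same bound by \eqref{eq:avR}. For the third, use $|y_s(s+r,x)|^2\le r\int_s^{s+r}|\partial_ty_s(t,x)|^2dt$ and \eqref{eq:avR} to get
\[
 \int_\R\int p_s|y_s|^2\,dw\,ds\lesssim\|\nabla u\|_w^2\int_0^\infty\delta^{-2}e^{-r/\delta}r^2\,dr=2\delta\|\nabla u\|_w^2 .
\]
This proves \eqref{eq:Qs}, and completes the proof of Theorem \ref{thm:rellich}.
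\end{proof}

\end{document}
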